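\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\<{\langle}
\def\>{\rangle}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\D{{\mathbb D}}
\def\I{{\mathbf 1}}
\def\leb{\mathrm{Leb}}
\def\cl#1{{\mathcal #1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\textbf{An elementary proof of a lower bound\\ for the law of Wiener functionals}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parindent 0pt

\textbf{Abstract.}
We give a short proof of the criterion of Bally and Caramellino \cite{BC13} for the law of a Wiener functional to dominate a multiple of the Lebesgue measure near a given point. The proof rests on Morrey's inequality and the contraction principle in $\R^d$, and uses no integration by parts. The constants are explicit, and the remainder needs only two Malliavin derivatives in $L^q$ for a single $q>d$.

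\medskip

\textbf{Keywords}: Wiener functionals, Morrey's inequality, contraction principle, positivity of the density.

\medskip

\textbf{2020 MSC}: 60H07, 60H30.

\section{Introduction}

This paper is concerned with lower bounds of the form
\begin{equation}\label{goal}
\P(F\in A)\geq c(y)\,\leb_d(A)\quad\mbox{for all Borel sets } A\subset B_\eta(y),
\end{equation}
where $F$ is a Wiener functional with values in $\R^d$, $y$ is a prescribed point and $\eta,c(y)>0$. To see which hypotheses are natural, think of $F=X_T$, with $dX_t=\sigma(X_t)dW_t+b(X_t)dt$. Freezing $\sigma$ at time $T-\delta$ gives
$$
X_T=X_{T-\delta}+\sigma(X_{T-\delta})(W_T-W_{T-\delta})+R_\delta .
$$
Suppose that $X_{T-\delta}$ is near $y$ and that $\sigma\sigma^*(y)$ is invertible. Given the past, the first two terms form a Gaussian vector which spreads over a ball of radius about $\sqrt\delta$, whereas $R_\delta$ is of order $\delta$. So (\ref{goal}) should hold, and the whole problem is to show that a small remainder cannot dig a hole in a Gaussian law. The main theorem of Bally and Caramellino \cite[Theorem 3.3]{BC13} asserts this for a general functional, the size of the remainder being measured by a conditional Sobolev norm of order two.

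\smallskip

Two methods have been used for such questions. For strict positivity, Ben Arous and L\'eandre \cite{BAL} shift the Brownian path in finitely many directions and apply the inverse function theorem. Their method was put in an abstract form by Aida, Kusuoka and Stroock \cite{AKS}, and Hirsch and Song \cite{HS} gave a criterion in terms of the restrictions of $F$ to $d$-dimensional subspaces of the Cameron--Martin space. These criteria are qualitative, and they concern smooth non degenerate functionals.

For lower bounds, Kohatsu-Higa \cite{KH} and Bally \cite{B06} compare $F$ with its Gaussian part through repeated integrations by parts; the key estimate \cite[Proposition 8]{B06} requires $d+2$ derivatives of the remainder. In \cite{BC13} two derivatives are enough. The proof there represents localized densities by the Malliavin--Thalmaier formula \cite{MT}. It then bounds the distance between two such densities by means of the Riesz transform estimates of \cite{BC11}, of perturbation bounds for inverse Malliavin matrices and of Meyer's inequalities. This approach is developed further in \cite{BC14}, where it also yields a local lower bound, around an unspecified point, for functionals in $\D^{2,q}$, $q>d$, whose Malliavin matrix is invertible with positive probability. Bally, Caramellino and Pigato \cite{BCP} combine the two methods: they treat an explicit quadratic perturbation of a Gaussian vector by local inversion, and they rely on \cite{BC14} for the remainder.

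\smallskip

We show here that inversion in $\R^d$ can handle the entire remainder, so that no comparison of densities is needed. After normalization one has to study $Z+R$, with $Z$ a standard Gaussian vector in $\R^d$. Condition on all the noise orthogonal to $Z$. Then $R$ becomes a function $\rho(Z)$ of $d$ real variables. If the Sobolev norm of $\rho$ is small, Morrey's inequality makes $\rho$ a contraction on a ball, and a change of variables gives the lower bound. We write this bound so that it is \emph{affine} in the $q$th power of the norm of $\rho$, and trivially true when the norm is large (Proposition \ref{prop-Rd}). It can then be averaged over the conditioning, and it passes to the limit from simple functionals. In this way we need neither localizing random variables nor regular versions of $R$.

The ingredients are classical. The use of inversion comes from \cite{BAL}, and the argument closest to our change of variables is the one in \cite{BCP}. Working on finite dimensional sections is an idea found in \cite{HS} and in the work of Bouleau and Hirsch \cite{BH}. Lemma \ref{morrey} is Morrey's inequality with its usual proof (see e.g. \cite[Section 5.6]{E}). Our contribution is to assemble them into a direct proof of the theorem of \cite{BC13}, which we obtain in a slightly stronger form (Theorem \ref{main} and Remark \ref{compare}). The two-sided estimates for localized densities in \cite{BC13}, which have other uses, are neither needed nor recovered.

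\smallskip

Section \ref{sect-Rd} contains the two estimates in $\R^d$. In Section \ref{sect-W} we transfer them to the Wiener space (Section \ref{sect-cond}) and deduce the theorem (Section \ref{sect-main}). Section \ref{sect-ex}, which is not part of the proof, gives two examples showing the limits of the statement.

\section{Finite dimensional estimates}\label{sect-Rd}

Throughout the paper we fix two real numbers $q>d$ and $r>0$. Vectors, matrices and tensors carry the Euclidean (Hilbert--Schmidt) norm $|\cdot|$. We write $B_s(y)$ for the closed ball of center $y$ and radius $s$, and we put $B_s=B_s(0)$ and $v_d=\leb_d(B_1)$. Let $g$ be the standard Gaussian density on $\R^d$. For a function $u$ on $\R^d$ we set $\|u\|_q^q=\int|u|^qg\,dx$. We shall use the constants
$$
\kappa_r=\frac{e^{-r^2}}{(2\pi)^{d/2}},\qquad
K=\frac q{q-d}\Big(\frac{(2\pi)^{d/2}e^4}{v_d}\Big)^{1/q},\qquad
\Lambda=(8dK)^q .
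$$
Since $(r+s)^2/2\leq r^2+s^2$, for every $s\geq0$ one has
\begin{equation}\label{gauss}
g\geq \kappa_r\,e^{-s^2}\quad\mbox{on } B_{r+s}.
\end{equation}

\subsection{Morrey's inequality with a Gaussian weight}

\begin{lemma}\label{morrey}
For every $m\geq1$ and $u\in C^1(\R^d;\R^m)$,
$$
\sup_{B_{r+1}}|u|\leq K e^{r^2/q}\big(\|u\|_q+\|\nabla u\|_q\big).
$$
\end{lemma}

\textbf{Proof}. Let $x\in B_{r+1}$ and let $V$ be uniformly distributed on $B_1$. Integrating along the segment from $x$ to $x+V$ and taking expectations, we get
$$
|u(x)|\leq \E|u(x+V)|+\int_0^1\E|\nabla u(x+tV)|\,dt .
$$
For $0<t\leq1$ the density of $x+tV$ is $t^{-d}v_d^{-1}\I_{B_t(x)}$. By (\ref{gauss}) with $s=2$, it is at most $t^{-d}Lg$, where $L=e^4/(v_d\kappa_r)$. H\"older's inequality then gives
$$
|u(x)|\leq L^{1/q}\Big(\|u\|_q+\|\nabla u\|_q\int_0^1t^{-d/q}\,dt\Big).
$$
The last integral equals $\frac q{q-d}>1$, and $\frac q{q-d}L^{1/q}=Ke^{r^2/q}$. $\square$

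\subsection{Perturbations of the identity}

For $\rho\in C^2(\R^d;\R^d)$ we set
$$
N(\rho)=\|\rho\|_q^q+\|\nabla\rho\|_q^q+\|\nabla^2\rho\|_q^q .
$$
Notice that the next statement has no smallness assumption.

\begin{proposition}\label{prop-Rd}
If $N(\rho)<\infty$, then for every bounded Borel function $f\geq0$,
\begin{equation}\label{key}
\int f\big(x+\rho(x)\big)g(x)\,dx\geq \frac23\,\kappa_r\big(1-\Lambda e^{r^2}N(\rho)\big)\int_{B_r}f(z)\,dz .
\end{equation}
\end{proposition}

\textbf{Proof}. We may assume that $\Lambda e^{r^2}N(\rho)<1$, since otherwise the right hand side is not positive. Put $\varepsilon=1/(4d)$ and $B=B_{r+\varepsilon}$. Lemma \ref{morrey}, applied to $\rho$ and to $\nabla\rho$, shows that on $B$
$$
\max(|\rho|,|\nabla\rho|)\leq 2K\big(e^{r^2}N(\rho)\big)^{1/q}\leq 2K\Lambda^{-1/q}=\varepsilon .
$$
So $\rho$ is $\varepsilon$-Lipschitz on $B$, and $\Phi(x)=x+\rho(x)$ is injective on $B$. For $z\in B_r$, the map $x\mapsto z-\rho(x)$ is a contraction of $B$ into itself, and its fixed point solves $\Phi(x)=z$. Hence $\Phi(B)\supset B_r$.

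On $B$ we have $0<|\det\nabla\Phi|\leq(1+\varepsilon)^d\leq e^{1/4}$ and, by (\ref{gauss}), $g\geq\kappa_re^{-1/16}$. As $e^{-5/16}\geq\frac{11}{16}>\frac23$, the change of variables $z=\Phi(x)$ yields
$$
\int f(\Phi)\,g\,dx\geq\frac23\,\kappa_r\int_Bf(\Phi)\,|\det\nabla\Phi|\,dx
\geq\frac23\,\kappa_r\int_{B_r}f(z)\,dz,
$$
and (\ref{key}) follows. $\square$

\section{Perturbations of a conditionally Gaussian vector}\label{sect-W}

The framework is that of \cite[Section 3.2]{BC13}. Let $W=(W^k)_{k\geq1}$ be a sequence of independent Brownian motions, with completed filtration $(\cl F_t)_{t\geq0}$. For an $\ell^2$-valued integrand $h$ we write $W(h)=\sum_k\int h^k(s)\,dW^k_s$. A simple functional is a random variable $\varphi(W(u_1),\ldots,W(u_n))$, where the $u_j\in L^2(\R_+;\ell^2)$ are deterministic and $\varphi$ is smooth, with polynomial growth together with its derivatives. The space $\D^{2,q}$ is the closure of the simple functionals in the Malliavin Sobolev norm $\|\cdot\|_{2,q}$ (see \cite{N}).

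\smallskip

Fix $0<\delta\leq T$, and set $H=L^2([T-\delta,T];\ell^2)$ and $\E_\delta=\E(\,\cdot\,|\,\cl F_{T-\delta})$. From now on $D$ and $D^{(2)}$ denote the Malliavin derivatives restricted to times in $[T-\delta,T]$, and
$$
\|V\|_{\delta,2,q}^q=\E_\delta\big(|V|^q+|DV|^q+|D^{(2)}V|^q\big).
$$
In particular $\E(\|V\|_{\delta,2,q}^q)\leq\|V\|_{2,q}^q$. We consider a random vector
\begin{equation}\label{deco}
F=F_{T-\delta}+G_\delta+R_\delta,\qquad G_\delta=(W(h_1),\ldots,W(h_d)),
\end{equation}
where $F_{T-\delta}\in\R^d$ and $h_1,\ldots,h_d\in H$ are $\cl F_{T-\delta}$-measurable and $R_\delta\in(\D^{2,q})^d$. The conditional covariance matrix of $G_\delta$ is $C_\delta=(\<h_i,h_j\>_H)_{i,j\leq d}$. Where it is invertible, we put
$$
|x|_\delta=|C_\delta^{-1/2}x|,\qquad \overline R=C_\delta^{-1/2}R_\delta,\qquad
\theta_{\delta,q}=\|\overline R\|_{\delta,2,q}.
$$
Being $\cl F_{T-\delta}$-measurable, the matrix $C_\delta^{-1/2}$ is a constant for $D$: thus $D\overline R=C_\delta^{-1/2}DR_\delta$ and $D^{(2)}\overline R=C_\delta^{-1/2}D^{(2)}R_\delta$.

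\subsection{The conditional estimate}\label{sect-cond}

\begin{lemma}\label{lemma-cond}
Let $F$ be as in (\ref{deco}) and let $f\geq0$ be bounded and continuous. Then, almost surely on $\{\det C_\delta\neq0\}$,
\begin{equation}\label{cond}
\E_\delta(f(F))\geq\frac23\,\kappa_r\,\frac{1-\Lambda e^{r^2}\theta_{\delta,q}^q}{\sqrt{\det C_\delta}}
\int_{\{z\,:\,|z-F_{T-\delta}|_\delta\leq r\}}f(z)\,dz .
\end{equation}
\end{lemma}

\textbf{Proof}. We work on the set $\{\det C_\delta\neq0\}$, which belongs to $\cl F_{T-\delta}$.

\smallskip

\textbf{Step 1.} Assume that $R_\delta=\varphi(\xi)$ is simple, with $\xi=(W(u_1),\ldots,W(u_n))$. The vectors $e_i=\sum_j(C_\delta^{-1/2})_{ij}h_j$, $i\leq d$, are orthonormal in $H$. Define
$$
Z=C_\delta^{-1/2}G_\delta=(W(e_1),\ldots,W(e_d)),\qquad M_{ji}=\<u_j,e_i\>_H,\qquad Y=\xi-MZ .
$$
Given $\cl F_{T-\delta}$, the $e_i$ are deterministic and the increments of $W$ after $T-\delta$ are still Brownian. So $(\xi,Z)$ is conditionally Gaussian, $Z$ is standard, and the covariance between $\xi$ and $Z$ is $M$. It follows that $Y$ and $Z$ are conditionally uncorrelated, hence conditionally independent. In other words, $Z$ has density $g$ given $\cl G=\cl F_{T-\delta}\vee\sigma(Y)$.

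Consider the smooth, $\cl G$-measurable random function
$$
\rho(x)=C_\delta^{-1/2}\varphi(Y+Mx),\qquad x\in\R^d .
$$
It satisfies $N(\rho)<\infty$, by polynomial growth. Since $DR_\delta=\sum_j\partial_j\varphi(\xi)\,u_j$ and $D^{(2)}R_\delta=\sum_{j,k}\partial_j\partial_k\varphi(\xi)\,u_j\otimes u_k$, the chain rule gives
$$
\rho(Z)=\overline R,\qquad \partial_i\rho(Z)=\<D\overline R,e_i\>_H,\qquad
\partial_i\partial_l\rho(Z)=\<D^{(2)}\overline R,e_i\otimes e_l\>_{H\otimes H}.
$$
By Bessel's inequality, $|\nabla\rho(Z)|\leq|D\overline R|$ and $|\nabla^2\rho(Z)|\leq|D^{(2)}\overline R|$. Therefore
\begin{equation}\label{bessel}
\E_\delta(N(\rho))=\E_\delta\big(|\rho(Z)|^q+|\nabla\rho(Z)|^q+|\nabla^2\rho(Z)|^q\big)\leq\theta_{\delta,q}^q .
\end{equation}
Now $f(F)=\tilde f(Z+\rho(Z))$, where $\tilde f(x)=f(F_{T-\delta}+C_\delta^{1/2}x)$. So Proposition \ref{prop-Rd} gives
$$
\E(f(F)\,|\,\cl G)\geq\frac23\,\kappa_r\big(1-\Lambda e^{r^2}N(\rho)\big)\int_{B_r}\tilde f(x)\,dx .
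$$
The last integral is $\cl F_{T-\delta}$-measurable. We apply $\E_\delta$, use (\ref{bessel}) and substitute $z=F_{T-\delta}+C_\delta^{1/2}x$. The result is (\ref{cond}).

\smallskip

\textbf{Step 2.} In the general case, choose simple $R^n$ with $\sum_n\|R^n-R_\delta\|_{2,q}^q<\infty$. Then, almost surely, $R^n\to R_\delta$ and $\|R^n-R_\delta\|_{\delta,2,q}\to0$. By dominated convergence, $\E_\delta(f(F_{T-\delta}+G_\delta+R^n))\to\E_\delta(f(F))$ a.s. By the triangle inequality,
$$
\big|\,\|C_\delta^{-1/2}R^n\|_{\delta,2,q}-\theta_{\delta,q}\big|
\leq|C_\delta^{-1/2}|\,\|R^n-R_\delta\|_{\delta,2,q}\to0\quad\mbox{a.s.}
$$
So (\ref{cond}) passes to the limit. $\square$

\subsection{Main result}\label{sect-main}

We set
$$
a_{d,q}=(4\Lambda)^{-1/q}=\frac{q-d}{8dq}\Big(\frac{v_d}{4e^4(2\pi)^{d/2}}\Big)^{1/q}
$$
and, for $y\in\R^d$,
$$
\Gamma(y)=\{\det C_\delta\neq0\}\cap\{|F_{T-\delta}-y|_\delta\leq r/2\}\cap\{\theta_{\delta,q}\leq a_{d,q}\,e^{-r^2/q}\}.
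$$

\begin{theorem}\label{main}
Let $q>d$, $r>0$ and $y\in\R^d$, and let $F$ be as in (\ref{deco}). If $\P(\Gamma(y))>0$, then there are $\eta>0$ and $c(y)>0$ such that
$$
\P(F\in A)\geq c(y)\,\leb_d(A)\quad\mbox{for all Borel sets } A\subset B_\eta(y).
$$
In particular, if the law of $F$ has a density $p_F$ in a neighborhood of $y$, and $\eta$ is decreased so that this neighborhood contains $B_\eta(y)$, then $p_F\geq c(y)$ a.e. on $B_\eta(y)$.
\end{theorem}

\textbf{Proof}. Let $\lambda_\delta$ be the smallest eigenvalue of $C_\delta$. The sets
$$
\Gamma_\eta=\Gamma(y)\cap\{\lambda_\delta\geq(2\eta/r)^2\}\in\cl F_{T-\delta}
$$
increase to $\Gamma(y)$ as $\eta\downarrow0$, so we can fix $\eta>0$ with $\P(\Gamma_\eta)>0$. On $\Gamma_\eta$ we have $\Lambda e^{r^2}\theta_{\delta,q}^q\leq1/4$, and every $z\in B_\eta(y)$ satisfies
$$
|z-F_{T-\delta}|_\delta\leq\lambda_\delta^{-1/2}\eta+r/2\leq r .
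$$
Integrating (\ref{cond}) over $\Gamma_\eta$, we obtain for every bounded continuous $f\geq0$
\begin{equation}\label{cy}
\E(f(F))\geq c(y)\int_{B_\eta(y)}f(z)\,dz,\qquad
c(y)=\frac{e^{-r^2}}{2(2\pi)^{d/2}}\,\E\Big(\frac{\I_{\Gamma_\eta}}{\sqrt{\det C_\delta}}\Big)\in(0,\infty).
\end{equation}
For a compact set $A\subset B_\eta(y)$, take $f=(1-n\,\mathrm{dist}(\cdot,A))^+$ and let $n\to\infty$. The case of a Borel set follows from the inner regularity of $\leb_d$. For the last assertion, take $A=B_\eta(y)\cap\{p_F<c(y)\}$. $\square$

\begin{remark}\label{compare}
Theorem 3.3 of \cite{BC13} has the same conclusion. It assumes that $R_\delta\in(\D^{2,\infty})^d$, and its condition on the remainder is $\theta_{\delta,q_d}\leq a_de^{-r^2}$. The constants $q_d$ and $a_d$ depend on $d$ only and are not computed: the proof produces some $q_d\geq d+1$, and $a_d$ is inversely proportional to a constant $c_d$ in an upper bound, which may be taken as large as one likes. Since $e^{-r^2}\leq e^{-r^2/q}$, Theorem \ref{main} gives that statement for every exponent $q_d>d$, with the explicit value $a_d=a_{d,q_d}$ or any smaller one. The numerical factor in (\ref{cy}) is also the one obtained in \cite{BC13}. We truncate the smallest eigenvalue of $C_\delta$, and not its determinant as is done there, because for $d\geq2$ the determinant alone does not control $|\cdot|_\delta$.
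\end{remark}

\section{Examples}\label{sect-ex}

In both examples $\delta=T=1$, $F_0=y=0$ and $G_1=Z=(W_1^1,\ldots,W_1^d)$. Thus $F=Z+R$, and Theorem \ref{main} applies, with $r$ small, as soon as $\|R\|_{2,q}<a_{d,q}$.

\begin{example}
The hypotheses do not imply that a local density exists. Let $\chi\in C_c^\infty(\R)$ be equal to $1$ on $[0,1]$, and let $R=-\chi(W_1^{d+1}-n)Z$. By dominated convergence $\|R\|_{2,q}\to0$ as $n\to\infty$, so the theorem applies for large $n$. However, $\P(F=0)\geq\P(n\leq W_1^{d+1}\leq n+1)>0$.
\end{example}

\begin{example}
For $d\geq2$, Theorem \ref{main} is false with $q=d$, whatever positive constant replaces $a_{d,q}$. Let $\psi\geq0$ be smooth and non increasing on $(0,\infty)$, with $\psi(s)=\ln\ln(1/s)$ for small $s$ and $\psi(s)=0$ for $s\geq1$. Put $\rho(x)=\psi(|x|)\,x$. Near the origin,
$$
|\nabla\rho(x)|=O\Big(\ln\ln\frac1{|x|}\Big),\qquad
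|\nabla^2\rho(x)|=O\Big(\frac1{|x|\ln(1/|x|)}\Big),
$$
so $\rho$ belongs to the Sobolev space $W^{2,d}(\R^d;\R^d)$. Hence $R=t\rho(Z)$ is in $(\D^{2,d})^d$, and $\|R\|_{2,d}\to0$ as $t\downarrow0$. On the other hand $|F|=(1+t\psi(|Z|))|Z|$. So $|F|\leq\eta$ forces first $|Z|\leq\eta$, and then $|Z|\leq\eta/(1+t\psi(\eta))$. Since $g\leq1$, for every $t>0$ we get
$$
\frac{\P(F\in B_\eta)}{\leb_d(B_\eta)}\leq(1+t\psi(\eta))^{-d}\longrightarrow0\quad\mbox{as }\eta\to0 .
$$
Thus the restriction $q>d$ in Lemma \ref{morrey} cannot be removed by another method.
\end{example}

\end{document}
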